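\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\tsep}{t_{\mathsf{sep}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
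\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Noisy quantum chains with stationary product states\\
lose all entanglement in constant time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a chain of interacting quantum spins with on-site noise and a full-rank stationary product state becomes exactly fully separable, from every initial state, after a time that does not depend on its length. This holds for circuits and for Lindblad evolutions, however weak the noise. For long qubit chains with depolarizing probability~$p$, the depth needed in the worst case is $\ee^{\Theta(1/p)}$. The proof rests on a smoothing inequality for a weight built from the ranked gaps in the support of an observable. In every dimension $d\geq2$ the conclusion is false: noisy circuits and noisy time-independent Hamiltonians can produce entangled states at times proportional to the number of sites. Together, these results answer a question of Gong and Ashida.
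\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A \emph{noisy circuit} is a discrete-time evolution of a lattice of quantum spins in which layers of local gates alternate with independent errors at the sites. To be precise, let $\Lambda=\{0,\dots,\ell-1\}^d$, with $\ell\geq2$, be a grid of $n=\ell^d$ sites, each carrying a copy of $\CC^q$, with $q\geq 2$. A \emph{bond} is a pair of nearest neighbours. Fix a product state $\sigma=\bigotimes_x\sigma_x$ such that $\sigma_x\geq\lambda I$ for all $x$, where $\lambda>0$. The \emph{reset} at $x$ is the channel $\cR_x(\rho)=\sigma_x\otimes\tr_x\rho$. In each layer, $\Lambda$ is partitioned into \emph{cells}, which are single sites or bonds, and a channel fixing the marginal of $\sigma$ (a \emph{gate}) acts on each cell. After that, $(1-p)\,\id+p\,\cR_x$ acts on each site, where $0<p\leq1$. The cells and the gates may change from layer to layer. When $\sigma$ is maximally mixed, the noise is depolarizing and all unitary gates are allowed.

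A state is \emph{fully separable} if it is a mixture of tensor products of single-site states. We call a channel $\Phi$ \emph{sitewise classical} if
\begin{equation}\label{eq:classical}
\Phi(\rho)=\sum_{\alpha,\beta}\tr\Big(\rho\bigotimes_x M_{\alpha_x}\Big)\,P(\beta\mid\alpha)\,\bigotimes_x\omega_{x,\beta_x}
\end{equation}
for a single-site measurement $(M_i)_i$, a stochastic matrix $P$, and single-site states $\omega_{x,i}$. Such a channel measures each site, processes the outcomes classically, and prepares each site afresh. All its outputs are fully separable, and they are not entangled with any reference system.

On a line, a bounded number of noisy layers already has this form.

\begin{theorem}[Sudden death of entanglement in noisy circuits on a line]\label{thm:circuit}
There is an absolute constant $C$ such that, for $d=1$ and every $n$, every noisy circuit of depth $T\geq\lambda^{-C/p}$ is sitewise classical.
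\end{theorem}

The same is true in continuous time. A \emph{noisy Lindblad evolution} is given by
\begin{equation}\label{eq:lindblad}
\dot\rho=\sum_b\cL_{b,t}(\rho)+\gamma\sum_x\big(\cR_x(\rho)-\rho\big),
\qquad\text{where}\quad\sum_b\cL_{b,t}(\sigma)=0 .
\end{equation}
Here $\gamma>0$, and $\cL_{b,t}$ is a Lindblad generator on the bond $b$, piecewise continuous in $t$. The individual terms need not annihilate $\sigma$. The evolution has \emph{strength} $J$ if $J\geq\gamma$ and every dual map $\cL_{b,t}^*$ has norm at most $J$ for the inner product $\tr(\sigma^{1/2}X\sigma^{1/2}Y)$. For a Hamiltonian $\sum_bh_b$ with depolarizing noise, one can take $J=\max\{\gamma,2\max_b\norm{h_b}\}$.

\begin{theorem}[Sudden death of entanglement in noisy Lindblad evolutions on a line]\label{thm:lindblad}
There is an absolute constant $C$ such that, for $d=1$ and every $n$, a noisy Lindblad evolution of strength $J$ is sitewise classical at all times $T\geq J^{-1}\lambda^{-CJ/\gamma}$.
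\end{theorem}

A layer multiplies the Schmidt number across a bond by at most $q^2$. Theorem~\ref{thm:circuit} therefore controls the entanglement at all depths.

\begin{corollary}[Area law at all depths]\label{cor:area}
Apply a one-dimensional noisy circuit of any depth to a fully separable state. The entanglement of formation between the two sides of any bond is then at most $2\lambda^{-C/p}\log q$.
\end{corollary}

Neither the restriction to $d=1$ nor the exponential dependence on $1/p$ can be removed. For qubits with depolarizing noise, let $\tsep=\tsep(n,d,p)$ be the least integer such that all noisy circuits of depth at least $\tsep$ have only fully separable outputs.

\begin{theorem}[Worst-case disentangling depth of qubit circuits]\label{thm:sharp}
Let $p\leq1/(48d+24)$. Then
\begin{align*}
\frac{\min\{n,\,2^{1/(24p)}\}}{48p}&\leq\tsep\leq\big\lceil\min\{5n/p,\,2^{C/p}\}\big\rceil &&\text{if $d=1$,}\\
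\frac{4^{-d}n}{12p}&\leq\tsep\leq\lceil 5n/p\rceil &&\text{if $d\geq2$.}
\end{align*}
The lower bounds hold even with unitary gates and the input $|0\cdots0\rangle$.
\end{theorem}

\begin{theorem}[No constant-time sudden death for Hamiltonians in higher dimensions]\label{thm:hamiltonian}
For every $d\geq2$ and $\gamma>0$, there is a local dimension $q$ with the following property. For every $n$ and every $t\in[1,4^{-d}n]$, there is a time-independent Hamiltonian $\sum_bh_b$ with $\norm{h_b}\leq\gamma/2$ which, together with depolarizing noise of rate $\gamma$, takes some product state to an entangled state at time~$t$.
\end{theorem}

Example~\ref{ex:homogeneous} gives a single translation-invariant Lindblad evolution whose state is entangled throughout a time interval of length proportional to $n$. The entanglement in these examples is faint, as it must be, since depolarizing noise brings the whole system close to $\sigma$ in time $O(\log n)$~\cite{ABIN}. Exact separability and mixing can thus occur in either order. Separability comes first on a long line, and it can come exponentially later on a plane.

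The problem has been raised in two contexts. The first is the \emph{sudden death} of entanglement, that is, its exact vanishing at a finite time~\cite{YE}. A full-rank product state lies in a ball of separable states whose radius is exponentially small in $n$~\cite{BCJ}, so exponential relaxation forces sudden death by a time of order $n$. (See~\cite{HRS} for general semigroups.) Gong and Ashida~\cite{GA} proved a bound independent of $n$ for spins that do not interact. They showed that interactions can spoil this bound when only one site is noisy, and they asked what happens when local depolarization is combined with a Hamiltonian or a circuit. Theorems~\ref{thm:circuit}--\ref{thm:hamiltonian} give the answer in every dimension. For noise too weak to make the individual gates separability-preserving~\cite{HN}, we know of no earlier bound for general interacting chains that improves on the order $n$.

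The second context is the power of noisy devices without fresh qubits. Yan, Du, Chen and Ma~\cite{YDCM} bounded the relative entropy of entanglement across a cut of a noisy chain by $O(\log n)$. Corollary~\ref{cor:area} replaces this by a constant. K\"onig and Tomamichel~\cite{KT} showed that, at constant depth, the noise splits a chain into independent pieces of length $O(\log n)$ with high probability. Nelson, Rajakumar, Yin, Zhang and Gullans~\cite{NRYZG} proved that, in any fixed dimension, the output can be sampled classically beyond depth $O(p^{-1}\log p^{-1})$. They asked when it becomes separable. By Theorem~\ref{thm:sharp}, this is a different transition: it comes exponentially later for $d=1$, and at no bounded depth for $d\geq2$. For comparison, Gibbs states are fully separable above a constant temperature in every dimension~\cite{BLMT}, and one-dimensional Gibbs states have strictly bounded entanglement at every positive temperature~\cite{BCP}.

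The dimension enters for a simple reason. The noise damps an observable at a rate proportional to the size of its support, while the interactions can change the support only locally. If the support has $m$ sites at some moment, then $s$ steps earlier or later it has at least about $m/s^d$ sites. For $d=1$ the series $\sum_s s^{-d}$ diverges, so the accumulated damping eventually beats any factor $K^m$. For $d\geq2$ it converges, and a large support can be created at a bounded cost per site.

To turn this into a proof, we first reduce~\eqref{eq:classical} to the positivity of matrix elements of the evolution between product vectors (Section~\ref{sec:criterion}). We then express the damping as a weighted $L^2$ inequality (Section~\ref{sec:smoothing}). This is the main new step. Positivity follows by cutting the chain into blocks and solving a renewal recursion (Section~\ref{sec:positivity}).

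Several ingredients come from earlier work. The reduction combines the reconstruction of the input from local measurements, as in~\cite{GA}, with an expansion of the output in fixed product states, which Kim, Yang and Lee~\cite{KYL} used for Gibbs states. Conjugation by exponential weights is the method of Combes and Thomas~\cite{CT} and Davies~\cite{Davies}. The final induction on ratios is familiar from the local lemma and from polymer models~\cite{SS}. The same counting of supports explains why local dynamics is entire in complex time on a line~\cite{Araki} but not on a plane~\cite{Bouch}, and the proof of Theorem~\ref{thm:hamiltonian} uses Bouch's idea of a lattice tree that can be grown in very many orders.

We have not tried to optimize $C$. More general noise is covered by Remark~\ref{rem:noise}, and small perturbations with non-product stationary states by Remark~\ref{rem:stability}. Beyond these, our method leaves the following open.

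\begin{question}
Consider a one-dimensional Lindblad evolution with on-site resets and an arbitrary stationary state, under which local observables relax exponentially, uniformly in $n$. Is it entanglement breaking after a time independent of $n$?
\end{question}

Section~\ref{sec:prelim} sets up the Hilbert space framework, and Sections~\ref{sec:smoothing} and~\ref{sec:positivity} work entirely within it. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:circuit} and~\ref{thm:lindblad}. Section~\ref{sec:examples} contains the constructions behind Theorems~\ref{thm:sharp} and~\ref{thm:hamiltonian}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Note that $\lambda\leq1/q\leq1/2$.

\subsection{Observables and their supports}

Let $\cH_x$ be the real space of Hermitian matrices at $x$, with inner product $\ip XY=\tr(\sigma_x^{1/2}X\sigma_x^{1/2}Y)$. The identity matrix is a unit vector $\Omega_x$, which we call the \emph{vacuum}. The observables of the whole system form the space $\cH=\bigotimes_x\cH_x$. We write $\Omega$ for the product of the vacua over whichever set of sites is under consideration, and $L^\tp$ for the adjoint of an operator $L$ on $\cH$.

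For $S\subseteq\Lambda$, let $P_S$ be the orthogonal projection onto $\bigotimes_{x\in S}\Omega_x^\perp\otimes\bigotimes_{x\notin S}\Omega_x$. These projections sum to the identity. A function $f$ on subsets of $\Lambda$ is identified with the operator $\sum_Sf(S)P_S$. In particular, $N=\sum_S\abs SP_S$. The dual $\cR_x^*$ of the reset is the orthogonal projection onto $\Omega_x$, so $\sum_x(\cR_x^*-\id)=-N$. The following fact is standard.

\begin{observation}[Stationarity gives contraction]\label{obs:contraction}
If a channel $\cG$ fixes $\sigma$, then $\cG^*$ is a contraction of $\cH$, and both $\cG^*$ and $(\cG^*)^\tp$ fix $\Omega$.
\end{observation}
\begin{proof}
We have $(\cG^*)^\tp X=\sigma^{-1/2}\cG(\sigma^{1/2}X\sigma^{1/2})\sigma^{-1/2}$. Both this map and $\cG^*$ are positive and unital. Hence $(\cG^*)^\tp\cG^*$ does not increase the spectral norm of a Hermitian matrix, and its eigenvalues are at most~$1$.
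\end{proof}

\subsection{A criterion for classicality}\label{sec:criterion}

A \emph{$K$-product vector} is a vector $\xi=\bigotimes_x(\Omega_x+\xi_x)$ with $\xi_x\perp\Omega_x$ and $\norm{\xi_x}\leq K$. It satisfies $\norm{P_S\xi}\leq K^{\abs S}$.

\begin{lemma}[Positivity implies classicality]\label{lem:criterion}
Let $K=\lambda^{-3}$, and let $\Phi$ be any channel. If $\ip\zeta{\Phi^*\xi}\geq0$ for all $K$-product vectors $\xi$ and $\zeta$, then $\Phi$ is sitewise classical.
\end{lemma}
\begin{proof}
Let $\nu=q^2-1$, and let $E_1,\dots,E_\nu$ be a basis of the traceless Hermitian matrices with $\tr(E_jE_{j'})=\delta_{jj'}$. For $i=(j,\pm)$, put
\begin{align*}
M_i&=\frac{I\pm E_j}{2\nu}, & A_i&=\frac Iq\pm\nu E_j,\\
\omega_{x,i}&=\sigma_x\pm\lambda E_j, & B_{x,i}&=I\pm\frac\nu\lambda\big(E_j-\tr(\sigma_xE_j)I\big).
\end{align*}
The $M_i$ form a measurement and the $\omega_{x,i}$ are states. Summing over the two signs first, one finds, for every single-site matrix $X$,
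\[
X=\sum_i\tr(M_iX)\,A_i=\frac1{2\nu}\sum_i\tr(B_{x,i}X)\,\omega_{x,i}.
\]
Apply the first identity at every site of the input and the second at every site of the output. This gives~\eqref{eq:classical} with $P(\beta\mid\alpha)=(2\nu)^{-n}\tr(B_\beta\Phi(A_\alpha))$, where $A_\alpha=\bigotimes_xA_{\alpha_x}$ and $B_\beta=\bigotimes_xB_{x,\beta_x}$. The sum over $\beta$ equals $\tr\Phi(A_\alpha)=1$, so only non-negativity remains to be checked.

We have $\tr(B_\beta\Phi(A_\alpha))=\ip{\sigma^{-1/2}A_\alpha\sigma^{-1/2}}{\Phi^*B_\beta}$. Each single-site factor of these two vectors has inner product $1$ with $\Omega_x$. Moreover, in $\cH_x$,
\[
\norm{\sigma_x^{-1/2}A_i\sigma_x^{-1/2}}^2\leq\tr(A_i^2)/\lambda\leq q^4/\lambda
\qquad\text{and}\qquad
\norm{B_{x,i}-\Omega_x}\leq q^2/\lambda .
\]
Since $q\leq1/\lambda$, both vectors are $K$-product vectors.
\end{proof}

\subsection{Damped generators}

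From here to the end of Section~\ref{sec:positivity}, $\Lambda$ is a finite interval of $\ZZ$, and the $\cH_x$ are arbitrary finite-dimensional real Hilbert spaces with unit vectors $\Omega_x$.

\begin{definition}[Damped generator]
Let $0<\gamma\leq J$. A \emph{$(J,\gamma)$-generator} is an operator $L(t)=\sum_bL_b(t)+\sum_xL_x(t)$, with piecewise continuous terms acting on the bonds and sites of $\Lambda$, such that at all times
\begin{enumerate}
\item[(i)] each term and its adjoint annihilate $\Omega$;
\item[(ii)] $\norm{L_b}\leq J$ for each bond $b$;
\item[(iii)] $\ip\psi{L\psi}\leq-\gamma\ip\psi{N\psi}$ for all $\psi\in\cH$.
\end{enumerate}
Given $T>0$, its \emph{propagator} $U$ maps $\psi(0)$ to $\psi(T)$, where $\dot\psi=L\psi$.
\end{definition}

A \emph{move} $S\to S'$ is a triple $(S,b,S')$ in which $b$ is a bond, $S\neq S'$, $S\setminus b=S'\setminus b$, and both sets meet $b$. The reverse of a move is a move. At most two moves start from $S$ on a given bond, and at most $4\abs S$ in total. By~(i), each $L_x$ commutes with every $P_S$, and $P_{S'}L_bP_S=0$ unless $S=S'$ or $(S,b,S')$ is a move.

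\begin{lemma}[Evolution of weighted norms]\label{lem:weighted}
Let $L$ be a $(J,\gamma)$-generator, and let $f=f_t(S)$ be real and differentiable in $t$. Let $\varphi$ be a vector in the complexification of $\cH$, and put $u_S=\norm{P_S\varphi}$. Then
\begin{equation}\label{eq:weighted}
\operatorname{Re}\ip\varphi{(\dot f+\ee^fL\ee^{-f})\varphi}\leq\sum_S\big(\dot f(S)-\gamma\abs S\big)u_S^2+J\sum_{S\to S'}\big(\ee^{\abs{f(S')-f(S)}}-1\big)u_Su_{S'} .
\end{equation}
If $\varphi=\ee^f\psi$ and $\dot\psi=L\psi$, the left side equals $\frac12\frac{\mathrm d}{\mathrm dt}\norm\varphi^2$.
\end{lemma}
\begin{proof}
We have $\ee^fL\ee^{-f}=L+\sum_{(S,b,S')}(\ee^{f(S')-f(S)}-1)P_{S'}L_bP_S$, where the sum is over moves. Use~(iii) for the first term and~(ii) for the others.
\end{proof}

\section{A smoothing inequality on the line}\label{sec:smoothing}

\subsection{Ranked gaps}

Let $R$ be a positive multiple of $4$. For $j\in\ZZ$, define the \emph{block} $Q_j=[jR,(j+1)R)\cap\ZZ$ and the \emph{window} $W_j=[jR-R/2,\,(j+1)R+R/2]$. The windows have length $2R$. Those with even index tile the line, overlapping only at endpoints, and so do those with odd index.

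Suppose that a finite set $S\subseteq\ZZ$ has $m$ points in the interior of a window $W$. These points divide $W$ into \emph{gaps} of lengths $g_1\geq\dots\geq g_{m+1}$. We call the index of a gap its \emph{rank}, and define
\[
\Psi_W(S)=\sum_{j=1}^{m+1}g_j\log j .
\]
By the rearrangement inequality, any other ranking of the gaps gives a sum at least as large. Clearly $0\leq\Psi_W(S)\leq2Rm$.

\begin{observation}[Monotonicity]\label{obs:monotone}
If $S'\subseteq S$, then $\Psi_W(S')\leq\Psi_W(S)$.
\end{observation}
\begin{proof}
Deleting an interior point merges two gaps, of ranks $i<j$ say. Give the merged gap rank $i$, and lower all ranks above $j$ by one.
\end{proof}

Let $\Psi^{\mathrm{even}}$ and $\Psi^{\mathrm{odd}}$ be the sums of $\Psi_{W_j}$ over even and odd $j$. The symbol $\Psi$ stands for either of them. A set with $m$ points inside a window has weight at least $\log m!$, which is superlinear in $m$. Nevertheless, a move increases the weight only by a bounded amount on average.

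\begin{lemma}[Cost of moves]\label{lem:moves}
For $0<\delta\leq1/10$ and every $S$,
\[
\sum_{S\to S'}\big(\ee^{\delta(\Psi(S')-\Psi(S))_+}-1\big)^2\leq48\,\delta^2\abs S ,
\]
where the sum is over the moves starting from $S$.
\end{lemma}
\begin{proof}
A bond $b$ lies in exactly one window $W$ of the tiling, and a move on $b$ affects only $\Psi_W$. Let $m_W$ be the number of points of $S$ in the interior of $W$. Suppose the move increases $\Psi_W$. By monotonicity, it adds an interior point $y\notin S$ of $W$. The other site of $b$ then belongs to $S$, so $b$ is the first or the last bond of the gap containing $y$. Let $j$ be the rank of that gap.

Adding $y$ splits the gap into parts of lengths $g_j-1$ and $1$. Give them the ranks $j$ and $m_W+2$. Since $S'\subseteq S\cup\{y\}$, we get
\[
\Psi(S')-\Psi(S)\leq\log\frac{m_W+2}j .
\]
Each gap accounts for at most four such moves. The contribution of $W$ is therefore at most
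\[
4\sum_{j=1}^{m_W+1}\Big(\Big(\frac{m_W+2}j\Big)^\delta-1\Big)^2\leq4(m_W+2)\int_0^1(s^{-\delta}-1)^2\,\mathrm ds\leq12(m_W+2)\delta^2 ,
\]
because the integral equals $2\delta^2/((1-\delta)(1-2\delta))$. Only windows that meet $S$ contribute. A point of $S$ is either interior to one window or an endpoint of two, so the sum of $m_W+2$ over these windows is at most $4\abs S$.
\end{proof}

\subsection{Smoothing and summability}

\begin{proposition}[Smoothing inequality]\label{prop:smoothing}
Let $U$ be the propagator of a $(J,\gamma)$-generator at time $T$. Suppose that $0<\delta\leq1/10$ and $\delta(52J+4R/T)\leq\gamma$. Then $\norm{\ee^{\delta\Psi}U\ee^{\delta\Psi}}\leq1$. In particular,
\[
\norm{P_{S'}UP_S}\leq\ee^{-\delta\Psi(S)-\delta\Psi(S')}\qquad\text{for all $S,S'$.}
\]
\end{proposition}
\begin{proof}
Use Lemma~\ref{lem:weighted} with $f_t=\delta(2t/T-1)\Psi$. Then $\dot f(S)\leq4\delta R\abs S/T$. Pair each move with its reverse, and name the two sets so that $\Psi(S')\geq\Psi(S)$. Put $E=\ee^{\delta(\Psi(S')-\Psi(S))}-1$. The pair contributes to~\eqref{eq:weighted} at most
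\[
2JEu_Su_{S'}\leq J\big(\delta^{-1}E^2u_S^2+\delta u_{S'}^2\big).
\]
For a given set $S$, the terms of the first kind add up to at most $48J\delta\abs Su_S^2$, by Lemma~\ref{lem:moves}. Those of the second kind add up to at most $4J\delta\abs Su_S^2$. The right side of~\eqref{eq:weighted} is thus non-positive, and $\norm{\ee^{\delta\Psi}U\psi}\leq\norm{\ee^{-\delta\Psi}\psi}$ for all $\psi$.
\end{proof}

However small $\delta$ is, this decay beats the growth of a product vector once the blocks are long enough.

\begin{lemma}[Summability over a block]\label{lem:sum}
Let $K\geq1$, $0<\kappa\leq1/30$ and $j_0=\lceil(1+K)^{2/\kappa}\rceil$. If $R\geq j_0^{10}$, then for every $j$,
\[
\sum_{\varnothing\neq S\subseteq Q_j}K^{\abs S}\ee^{-\kappa\Psi_{W_j}(S)}\leq2^{-24}.
\]
\end{lemma}
\begin{proof}
Write $W=W_j$. For non-empty $S\subseteq Q_j$, no gap is longer than $3R/2$. Hence $\Psi_W(S)\geq(R/2)\log2\geq R/3$. We use half of the exponent to extract a factor $\ee^{-\kappa R/6}$.

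Regard the gaps as half-open integer intervals $(x,x']$. They partition a fixed set of $2R$ sites. Mark the gaps of rank at most $j_0$. There are at most $(2R+1)^{2j_0}$ possible families of marked gaps. Fix one, and let $h$ be the number of sites it leaves uncovered. Then $\Psi_W(S)\geq h\log j_0$. The set $S$ is determined by its intersection with the uncovered sites, and it has at most $j_0$ other points. The sum of $K^{\abs S}\ee^{-\kappa\Psi_W(S)/2}$ over the sets with this family is therefore at most
\[
K^{j_0}(1+K)^hj_0^{-\kappa h/2}\leq K^{j_0}.
\]
So the whole sum is at most $\ee^{-\kappa R/6}\big(K(2R+1)^2\big)^{j_0}$. Finally, $\max\{K,1/\kappa\}\leq j_0\leq R^{1/10}$ and $R\geq2^{600}$. The logarithm of the bound is thus at most $-R^{9/10}/6+3R^{1/10}\log R<-24$.
\end{proof}

\section{Positivity between product vectors}\label{sec:positivity}

In this section we use the absolute constants
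\[
\theta=2^{-36},\qquad a=1+2/\theta,\qquad v=64+24a .
\]

\subsection{Cutting the chain}

Fix a $(J,\gamma)$-generator $L$. For an interval $I\subseteq\Lambda$, let $L_I$ be the compression of $L$ to $\bigotimes_{x\in I}\cH_x$, embedded in $\cH$ by placing the vacuum outside $I$. Under this compression, terms inside $I$ are unchanged and terms outside $I$ vanish. A bond $c$ with exactly one site $x$ in $I$ leaves a single-site term $L_c^x$ of norm at most $J$. Conditions (i)--(iii) are inherited, so $L_I$ is a $(J,\gamma)$-generator. Let $U_I$ be its propagator.

A \emph{run} of length $k$ is a union $I$ of $k$ consecutive non-empty sets $Q_j\cap\Lambda$. Its \emph{cuts} are the $k-1$ bonds that join consecutive blocks. For a cut $c=\{x,x+1\}$, put $V_c=L_c-L_c^x-L_c^{x+1}$. This operator acts on $c$, satisfies~(i), and has norm at most $3J$. Given complex numbers $z=(z_c)$ indexed by the cuts, let $U^z$ be the propagator of
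\[
L^z=L_I+\sum_c(z_c-1)V_c .
\]
It is an entire function of $z$. If all $z_c$ lie in $\{0,1\}$, the cuts with $z_c=0$ divide $I$ into runs $I_1,I_2,\dots$, and $L^z=L_{I_1}+L_{I_2}+\cdots$. In that case $L^z$ is a $(J,\gamma)$-generator and $U^z=U_{I_1}\otimes U_{I_2}\otimes\cdots$. The \emph{connected propagator} of $I$ is
\[
X_I=\sum_{z\in\{0,1\}^{k-1}}(-1)^{\#\{c\,:\,z_c=0\}}\,U^z .
\]

\subsection{Propagation to the cuts}

A cut far from the initial support has little effect. We need a bound of Lieb--Robinson type~\cite{LR} that gains one small factor for each such cut.

\begin{lemma}[Distant cuts]\label{lem:cuts}
Suppose that $R\geq vJT$. Let $I$ be a run of length $k$, let $S_0\subseteq I$, and let $F$ be the set of cuts of $I$ for which neither adjacent block meets $S_0$. Then $\norm{X_IP_{S_0}}\leq2^k\theta^{\abs F}$.
\end{lemma}
\begin{proof}
Take $z_c\in\{0,1\}$ for $c\notin F$, and $\abs{z_c-1}\leq a$ for $c\in F$. Then $L^z$ is the sum of a $(J,\gamma)$-generator and $\sum_{c\in F}(z_c-1)V_c$. We first show that $\norm{U^zP_{S_0}}\leq2^{\abs F}$.

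Put $r=R/4$ and $d_c(S)=\min\{\operatorname{dist}(S,c),r\}$, with $d_c(\varnothing)=r$. Define
\[
y_c=\ee^{r(1-t/T)-d_c(S)},\qquad s_c=\frac{y_c}{1+y_c},\qquad f_t(S)=\sum_{c\in F}\log(1+y_c).
\]
Then $f\geq0$ and $\dot f=-(r/T)\sum_{c\in F}s_c$.

If a move on $b$ changes $d_c$, then $b$ is at distance less than $r$ from $c$, which can hold for only one cut. In that case $d_c$ changes by one, so $\ee^{\abs{f(S')-f(S)}}-1\leq(\ee-1)s_c(S)\leq2s_c(S)$. Moreover, $b$ then contains one of the two sites at distance exactly $d_c(S)$ from $c$. Hence at most eight moves from $S$ change $d_c$. Using $2u_Su_{S'}\leq u_S^2+u_{S'}^2$, we bound the last term of~\eqref{eq:weighted} by $16J\sum_S\sum_{c\in F}s_c(S)u_S^2$.

A move on a cut changes none of the numbers $d_c$, so each $V_c$ commutes with $f$. Also $s_c(S)\geq1/2$ whenever $S$ meets $c$. Therefore
\[
\abs{\ip\varphi{V_c\varphi}}\leq3J\sum_{S:\,S\cap c\neq\varnothing}u_S^2\leq6J\sum_Ss_c(S)u_S^2 .
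\]
Altogether, for $\varphi=\ee^f\psi$ with $\dot\psi=L^z\psi$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\norm\varphi^2\leq\Big(-\frac rT+16J+6aJ\Big)\sum_S\sum_{c\in F}s_c(S)u_S^2\leq0,
\]
by the choice of $v$. For $c\in F$ we have $d_c(S_0)=r$. Thus $\norm{U^zP_{S_0}}\leq\ee^{f_0(S_0)}=2^{\abs F}$.

For an entire operator-valued function $g$, Cauchy's formula gives $\norm{g(1)-g(0)}\leq(a-1)^{-1}\max_{\abs{z-1}=a}\norm{g(z)}$. Apply this in each variable $z_c$ with $c\in F$. The alternating sum of $U^zP_{S_0}$ over these variables then has norm at most $(2/(a-1))^{\abs F}=\theta^{\abs F}$. The remaining variables take at most $2^k$ values.
\end{proof}

\subsection{A renewal recursion}

\begin{proposition}[Positivity]\label{prop:positivity}
There is an absolute constant $C_0$ with the following property. Let $K\geq1$, and let $U$ be the propagator of a $(J,\gamma)$-generator at a time $T$ with $JT\geq(1+K)^{C_0J/\gamma}$. Then $\ip\zeta{U\xi}>0$ for all $K$-product vectors $\xi$ and $\zeta$.
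\end{proposition}
\begin{proof}
Let $R$ be the least multiple of $4$ with $R\geq vJT$. Since $JT\geq1$, we have $R\leq(v+4)JT$. So Proposition~\ref{prop:smoothing} applies with $\delta=\gamma/((68+4v)J)$. Put $\kappa=\delta/3$. For a suitable absolute $C_0$, the hypothesis gives $R\geq\lceil(1+K)^{2/\kappa}\rceil^{10}$, so Lemma~\ref{lem:sum} applies as well.

For a run $I$, let $\xi_I$ and $\zeta_I$ be the factors of $\xi$ and $\zeta$ on $I$, and define
\[
Z(I)=\ip{\zeta_I}{U_I\xi_I},\qquad w(I)=\ip{\zeta_I}{X_I\xi_I}=\sum(-1)^{s-1}Z(I_1)\cdots Z(I_s),
\]
where the sum is over all partitions of $I$ into runs $I_1,\dots,I_s$.

Suppose first that $I$ has length $1$. Both $U_I$ and $U_I^\tp$ fix $\Omega$, so $w(I)-1$ is the sum of $\ip{\zeta_I}{P_{S'}U_IP_S\xi_I}$ over non-empty $S$ and $S'$. By Proposition~\ref{prop:smoothing} and Lemma~\ref{lem:sum}, $\abs{w(I)-1}\leq2^{-48}$.

Now let $I$ have length $k\geq2$, and let $e(S)$ be the number of blocks that meet $S$. At least $k-1-2e(S)$ cuts have no adjacent block meeting $S$. We have three bounds on $\norm{P_{S'}X_IP_S}$. One is Lemma~\ref{lem:cuts}. The other two come from Proposition~\ref{prop:smoothing}, applied to each $U^z$ with $\Psi^{\mathrm{even}}$ and with $\Psi^{\mathrm{odd}}$. Taking their geometric mean and using Observation~\ref{obs:monotone}, we obtain
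\[
\norm{P_{S'}X_IP_S}\leq2^k\,\theta^{(k-1-2e(S))/3}\prod_j\ee^{-\kappa\Psi_{W_j}(S\cap Q_j)-\kappa\Psi_{W_j}(S'\cap Q_j)} .
\]
Multiply by $K^{\abs S+\abs{S'}}$ and sum over $S,S'\subseteq I$. Both sums factorize over the blocks, and Lemma~\ref{lem:sum} gives
\begin{equation}\label{eq:w}
\abs{w(I)}\leq2^k\theta^{(k-1)/3}\big(1+2^{-24}\theta^{-2/3}\big)^k\big(1+2^{-24}\big)^k\leq8^k\theta^{k/6}=8^{-k}.
\end{equation}

Let $Z_k$ be the value of $Z$ on the first $k$ blocks of $\Lambda$, with $Z_0=1$. Let $I_{k,i}$ be the run formed by the last $i$ of these $k$ blocks. Then
\[
Z_k=\sum_{i=1}^kZ_{k-i}\,w(I_{k,i}).
\]
Indeed, when the right side is expanded, each partition into two or more runs occurs twice with opposite signs: once with $i=k$, and once with its first run supplying $Z_{k-i}$.

We show by induction that $Z_k\geq Z_{k-1}/2$. For this we need only the bounds $w\geq3/4$ for runs of length $1$ and $\abs w\leq4^{-i}$ for runs of length $i\geq2$. The induction hypothesis gives $0<Z_{k-i}\leq2^{i-1}Z_{k-1}$, and so
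\[
Z_k\geq Z_{k-1}\Big(\frac34-\sum_{i\geq2}2^{i-1}4^{-i}\Big)=\frac{Z_{k-1}}2 .
\]
Hence $\ip\zeta{U\xi}=Z(\Lambda)>0$.
\end{proof}

\section{Chains with stationary product states}\label{sec:proofs}

We return to the spaces of observables and take $K=\lambda^{-3}$, so that $1+K\leq\lambda^{-4}$. By Lemma~\ref{lem:criterion} and Proposition~\ref{prop:positivity}, it remains to express the two kinds of dynamics through damped generators.

\subsection{Circuits}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
Let $\Phi$ be the circuit, and fix $K$-product vectors $\xi$ and $\zeta$. Consider a gate together with the noise that follows it on its cell. By Observation~\ref{obs:contraction}, its dual has the form $1\oplus G$ on $\mathbb R\Omega\oplus\Omega^\perp$, with $\norm G\leq1-p\leq\ee^{-p}$. By the singular value decomposition, $\ee^pG$ is a convex combination of orthogonal matrices. The number $\ip\zeta{\Phi^*\xi}$ is affine in each $G$ separately. It therefore suffices to prove that it is positive when each $G$ is replaced by $\ee^{-p}O$, with $O$ orthogonal.

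Add one dimension to every $\cH_x$. Extend each $O$ by an orthogonal map on the new part of its cell space, chosen so that the extension has determinant $1$. The original space $\cH$ is invariant, so the matrix element does not change. Now $O=\ee^Y$, with $Y$ antisymmetric and $\norm Y\leq\pi$.

Each layer is thus the propagator, over one unit of time, of the sum $L$ of the operators $0\oplus(Y-p)$ on its cells. These satisfy~(i) and have norm at most $5$. A set $S$ meets at least $\abs S/2$ cells, so $\ip\psi{L\psi}\leq-\frac p2\ip\psi{N\psi}$. Running through the layers in reverse order, we obtain a $(5,p/2)$-generator. Proposition~\ref{prop:positivity} applies as soon as $T\geq\lambda^{-40C_0/p}$.
\end{proof}

\subsection{Lindblad evolutions}

\begin{proof}[Proof of Theorem~\ref{thm:lindblad}]
The dual of the evolution up to time $T$ is the propagator of $L(t)=\sum_b\cL^*_{b,T-t}-\gamma N$. We fix $t$ and drop it from the notation. The channels $\exp(s\sum_b\cL_b)$, $s\geq0$, fix $\sigma$. By Observation~\ref{obs:contraction}, $\sum_b\cL_b^*$ has a non-positive quadratic form, which gives~(iii), and its adjoint annihilates $\Omega$.

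Each $\cL_b^*$ annihilates $\Omega$, so $\chi_b=(\cL_b^*)^\tp\Omega$ is orthogonal to $\Omega$. It has a one-site component $\chi_{b,x}\in\Omega_x^\perp$ for each $x\in b$, and a two-site component. From $\sum_b\chi_b=0$ we see that the two-site components vanish and that $\sum_{b\ni x}\chi_{b,x}=0$ for every $x$. Define
\[
L_b=\cL_b^*-\sum_{x\in b}|\Omega_x\rangle\langle\chi_{b,x}| ,
\]
where each rank-one operator acts on $\cH_x$ alone. Then $\sum_bL_b=\sum_b\cL_b^*$, each $L_b$ satisfies~(i), and $\norm{L_b}\leq3J$. So $L$ is a $(3J,\gamma)$-generator, and Proposition~\ref{prop:positivity} applies as soon as $JT\geq\lambda^{-12C_0J/\gamma}$.
\end{proof}

\begin{remark}[Other noise]\label{rem:noise}
The proof of Theorem~\ref{thm:circuit} uses only that each noisy gate fixes $\sigma$ and contracts $\Omega^\perp$ by the factor $1-p$. No separate noise is needed if, for each gate $\cG$, the map $\cG-p\,\cR$ is completely positive, where $\cR$ resets the whole cell. In that case $\cG=p\,\cR+(1-p)\cG'$ for a channel $\cG'$ that again fixes $\sigma$. This is the quantum form of the noise decomposition used by Marcovici and Taati~\cite{MT} for positive-rate probabilistic cellular automata. In Theorem~\ref{thm:lindblad}, the resets can be replaced by any single-site Lindblad generators $\cL_x$ with $\cL_x(\sigma_x)=0$ and $\ip X{\cL_x^*X}\leq-\gamma\norm X^2$ on $\Omega_x^\perp$.
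\end{remark}

\begin{remark}[Stability]\label{rem:stability}
Fix $T$ as in Proposition~\ref{prop:positivity}. The conclusion survives the addition of arbitrary bond operators $L_b'$ of norm at most $\varepsilon$, where $\varepsilon>0$ depends only on $J,\gamma,K,T$. To see this, include $L_b'$ in $L_I$ when $b\subseteq I$, and add $L_c'$ to $V_c$. When $S$ is altered arbitrarily on one bond, the weights $f$ in Proposition~\ref{prop:smoothing} and Lemma~\ref{lem:cuts} change by at most a constant $C_R$. Hence $\norm{\ee^fL_b'\ee^{-f}}\leq\ee^{C_R}\varepsilon$. On a run of length $k$, both estimates thus lose at most a factor $\exp((1+a)\ee^{C_R}\varepsilon kRT)$, which is at most $2^k$ for small $\varepsilon$. Then~\eqref{eq:w} holds with $4^{-k}$ in place of $8^{-k}$. For a single block, $w$ changes by at most $(\ee^{\varepsilon RT}-1)(1+K^2)^R$, so it stays above $3/4$ for small $\varepsilon$. The induction is unchanged.

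Consequently, sufficiently weak nearest-neighbour Lindblad terms of any kind may be added to~\eqref{eq:lindblad}. All states are still fully separable from time $T$ on, by Lemma~\ref{lem:criterion} applied to the last $T$ units of time.
\end{remark}

\section{Examples of late entanglement}\label{sec:examples}

In this section, $\sigma$ is maximally mixed, $X,Y,Z$ are the Pauli matrices, and $Z_S=\prod_{x\in S}Z_x$. We write $A^\Gamma$ for the partial transpose of $A$ on the sites with even first coordinate. A state $\rho$ is entangled if $\rho^\Gamma$ has a negative eigenvalue~\cite{Peres}. All our examples start from one polarized qubit in a maximally mixed background, as in the one-clean-qubit model (see~\cite{DFC}). They spread the polarization over many sites, and then convert it into an operator whose partial transpose is exponentially large.

\subsection{Spreading a support}\label{sec:spread}

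Let $h\geq1$ with $2^h\leq\ell$. Let $S_*$ be the set of points of $[0,2^h)^d$ whose coordinates are all even, and put $m=\abs{S_*}=2^{(h-1)d}$. The largest possible $h$ gives $m\geq4^{-d}n$.

We pass from $\{0\}$ to $S_*$ in \emph{steps}. In a step, some points are copied or moved to vacant neighbouring sites, along disjoint bonds. The steps are grouped into \emph{stages} $i=h-1,\dots,1$. In stage $i$, we treat the $d$ directions in turn. Every point is copied one site forward in the current direction, and the copy is then moved forward $2^i-1$ more times. When a direction is started, all points have their coordinate in that direction in $2^{i+1}\ZZ$, so there are no collisions.

Stage $i$ has $d2^i$ steps, during which there are at most $2^{(h-i)d}$ points. Define the \emph{cost} of a step as the number of points after it. Then
\begin{equation}\label{eq:cost}
\text{cost of stage $i$}\leq d\,2^i\,2^{(h-i)d}=2dm\,2^{-(i-1)(d-1)} .
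\end{equation}
There are fewer than $d2^h$ steps in all. Their total cost $c_*$ is at most $4dm$ if $d\geq2$, and at most $2(h-1)m$ if $d=1$.

\subsection{Circuits}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the upper bounds, take $\lambda=1/2$ and $K=8$. In any dimension, a circuit of depth $T$ contracts $\Omega^\perp$ by $(1-p)^T$. Hence $\abs{\ip\zeta{\Phi^*\xi}-1}\leq\ee^{-pT}65^n<1$ for $K$-product vectors once $T\geq5n/p$, and Lemma~\ref{lem:criterion} applies. The other upper bound is Theorem~\ref{thm:circuit}.

For the lower bounds, consider the two-qubit operator
\[
A=\tfrac12(Z\otimes I+I\otimes Z-X\otimes X-Y\otimes Y).
\]
Like $Z\otimes Z$ and $I\otimes Z$, it has eigenvalues $1,1,-1,-1$. So there are unitary gates taking $Z\otimes I$ to each of these three operators. Put $\eta=1-p\geq\ee^{-2p}$. One layer of noise turns $A$ into an operator $A_\eta$ whose partial transpose acts on the span of $|00\rangle$ and $|11\rangle$ as
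\[
\begin{pmatrix}\eta&-\eta^2\\-\eta^2&-\eta\end{pmatrix}.
\]
The eigenvalues of this matrix are $\pm\mu$, where $\mu\geq\sqrt2\,\eta^2$.

Start from $2^{-n}(I+Z_0)$ and apply $\tau=\lfloor m/(12p)\rfloor$ layers of identity gates. Then perform the steps of Section~\ref{sec:spread}, one per layer. Last, apply the gate $Z\otimes I\mapsto A$ on every bond $\{x,x+e_1\}$ with $x\in S_*$. The depth exceeds $m/(12p)$, and the output is
\[
2^{-n}\big(I+\eta^{\tau+c_*}A_\eta^{\otimes m}\big).
\]
Its partial transpose has the eigenvalue $2^{-n}(1-\eta^{\tau+c_*}\mu^m)$. This is negative if $p(c_*+2m)\leq m/12$, because then
\[
\eta^{\tau+c_*}\mu^m\geq2^{m/2}\ee^{-2p(\tau+c_*+2m)}\geq2^{m/2}\ee^{-m/3}>1 .
\]
Under this condition, therefore, $\tsep\geq m/(12p)$.

For $d\geq2$, the condition holds for every $h$, and we take the largest. For $d=1$, it holds when $h\leq1/(24p)$. We take $h=\min\{\lfloor\log_2n\rfloor,\lfloor1/(24p)\rfloor\}$, so that $m\geq\frac14\min\{n,2^{1/(24p)}\}$.

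Finally, the input is a mixture of computational basis states, so at least one of these has an entangled output. It can be prepared from $|0\cdots0\rangle$ by bit flips absorbed into the first layer.
\end{proof}

\subsection{Time-independent evolutions}

Let $d\geq2$. Each site now holds a qubit, on which $X_x$ and $Z_x$ act, and two registers $\CC^2\otimes\CC^k$. Let $F_x=(Z\otimes Z)\otimes\mathrm{SWAP}$ act on the second register of $x$ and the first register of $x+e_1$. The operators $F_x$ are Hermitian unitaries on disjoint pairs of registers, and both partial traces of $F_x$ vanish. The partial transpose of $\mathrm{SWAP}$ is $k$ times a rank-one projection, so $k$ and $-k$ are eigenvalues of $F_x^\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:hamiltonian}]
Take the largest $h$ in Section~\ref{sec:spread}, so that $1\leq t\leq m$. Below, $C_1,C_2,\dots$ depend only on $d$ and $\gamma$. For each site $y\neq0$ visited by the spreading procedure, let $\pi(y)$ be the neighbour from which it is first reached. Let $\cQ$ consist of the operators $X_{\pi(y)}Z_y$ for these sites $y$, and the operators $X_xF_x$ for $x\in S_*$. Then $M=\abs\cQ\leq(2^d+1)m$, and each bond carries at most two elements of $\cQ$. We use the Hamiltonian $g\sum_{Q\in\cQ}Q$, with $g$ still to be chosen.

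\emph{A closed system of equations.} For $\cA\subseteq\cQ$, let $O_\cA$ be $Z_0\prod_{Q\in\cA}Q$, multiplied by a phase that makes it Hermitian. These operators are orthonormal in $\cH$. Each is an eigenvector of $N$, with eigenvalue at most $2^dm$. Moreover, $-\ii[Q,O_\cA]$ is either $0$ or $\pm2O_{\cA\triangle\{Q\}}$. Hence the product states proportional to $I\pm Z_0$ evolve, by time $t$, into states proportional to $I\pm A$, where
\[
A=\sum_\cA f_\cA(g)\,O_\cA .
\]
The coefficients are entire functions of $g$ and do not depend on $k$. Write $f=f_\cQ$.

\emph{An upper bound for complex $g$.} The map $[Q,\cdot\,]$ has norm at most $2$, and both it and its adjoint annihilate $\Omega$. At most $4d\abs S$ elements of $\cQ$ act on bonds that meet a set $S$. The real part of the quadratic form of the generator is therefore at most $(8d\abs g-\gamma)N$. It follows that $\abs{f(g)}\leq1$ for $\abs g\leq r$, where $r=\gamma/(8d)$.

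\emph{The leading coefficient.} Expand $f$ in a Dyson series around the noise. The coefficient of $g^M$ comes from the orderings of $\cQ$, each element being used once. Join two elements of $\cQ\cup\{Z_0\}$ when they anticommute. The resulting graph is a tree, which we root at $Z_0$. By induction along an ordering, the nested commutator is non-zero exactly when every element comes after its parent. Any two such orderings place each anticommuting pair in the same relative order, so they give the same nested commutator. There is thus no cancellation. The modulus of the coefficient is $2^M$ times the integral of the damping factor over all assignments of times in $[0,t]$ to $\cQ$ in which parents precede children.

We restrict this integral. Inside $[t-1,t]$, allot consecutive slots to the steps, of length $4^{-i}/(2d)$ for each step of stage $i$, followed by a last slot of length $1/2$. Their total length is at most $1$. Place $X_{\pi(y)}Z_y$ in the slot of the step that first reaches $y$, and place all $X_xF_x$ in the last slot. By~\eqref{eq:cost}, at most $4dm2^{-i}$ sites are first reached in stage $i$. So these assignments have volume at least
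\[
2^{-m}\prod_{i\geq1}(2d\,4^i)^{-4dm2^{-i}}\geq\ee^{-C_1m}.
\]
On them, the damping factor is at least $\ee^{-\gamma t-\gamma2^dm}$. The coefficient of $g^M$ therefore has modulus at least $\ee^{-C_2m}$.

\emph{Choice of $g$ and $k$.} By Cauchy's estimate, $\max_{\abs g=r/2}\abs{f(g)}\geq\ee^{-C_3m}$. Apply the two-constants theorem to the upper and lower halves of the disc $\abs g\leq r$, on which $\abs f\leq1$. It gives $\abs{f(g)}\leq(\max_{[-r,r]}\abs f)^{c}$ for $\abs g\leq r/2$, with an absolute constant $c>0$. Hence some real $g\in[-r,r]$ satisfies $\abs{f(g)}\geq\ee^{-C_4m}$. For this $g$, the bond terms have norm at most $2r\leq\gamma/2$.

Let $B$ be the tensor product of the following operators. On the qubits, take $2^{-n}$ times the Pauli string that occurs in $O_\cQ$. On the registers of $F_x$, for $x\in S_*$, take half the difference of two rank-one eigenprojections of $F_x^\Gamma$ with eigenvalues $k$ and $-k$. On the remaining registers, take any state. Then $B$ has trace norm $1$, and $\tr(BO_\cA^\Gamma)=0$ unless $\cA=\cQ$. Thus $A^\Gamma$ has an eigenvalue of modulus at least $\abs{\tr(BA^\Gamma)}=\abs{f(g)}k^m$. If $k>\ee^{C_4}$, this exceeds $1$, and one of the operators $I\pm A^\Gamma$ has a negative eigenvalue. The theorem follows with $q=8k^2$.
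\end{proof}

In the two constructions above, the dynamics depends on the time at which the entanglement is observed. With dissipative interactions, a single homogeneous model suffices.

\begin{example}[A translation-invariant evolution]\label{ex:homogeneous}
Keep the same site spaces. Attach to each site $x$ independent Poisson clocks for the following operations:
\begin{itemize}
\item at rate $1$ for each neighbour $y$, the CNOT gate that sends $Z_x$ to $Z_xZ_y$ and fixes $Z_y$;
\item at rate $1$, if $x+e_1\in\Lambda$, the unitary $\frac12(I+F_x)+\frac12X_x(I-F_x)$, which sends $Z_x$ to $Z_xF_x$;
\item at rate $\gamma$, the reset $\cR_x$.
\end{itemize}
Averaging over the clocks gives a noisy Lindblad evolution. We claim that, if $k$ is large enough in terms of $d$ and $\gamma$, the state proportional to $I-Z_0$ evolves into a state that is entangled at \emph{every} time $t\in[16d^2,4^{-d}n]$.

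Given the clocks, $Z_0$ evolves into an operator $Z_{S_t}\prod_{x\in D_t}F_x$, until a reset hits its support and annihilates it. Evaluate the partial transpose of the averaged state on a vector on which every $Z_x$ equals $1$ and every $F_x^\Gamma$ equals $k$. The result is a positive multiple of
\[
1-\mathbb E\big[k^{\abs{D_t}}\,;\ \text{no annihilation by time $t$}\big].
\]
Choose the least $h$ with $m\geq t$. Then $2^h<4t^{1/d}\leq\ell$ and $d2^h\leq t$.

Consider the following history. Nothing happens at the origin for an initial period. The steps of Section~\ref{sec:spread} are then performed, one per unit of time. In the final unit of time, each $x\in S_*$ acquires its factor $F_x$. A copy requires one CNOT in the first half of the time unit, and a move also requires the opposite CNOT in the second half. So, in a step from $S$ to $S'$, each site of $S\cup S'$ must have at most one prescribed ring and no other ring. In the final unit, the same applies to the sites of $S_*\cup(S_*+e_1)$. The other clocks have no effect.

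These conditions are independent, and each has probability at least $c=\frac12\ee^{-(2d+1+\gamma)}$. The history thus has probability at least $c^{t+2c_*+2m}\geq c^{(8d+3)m}$, and it ends with $\abs{D_t}=m$. The claim holds as soon as $k>c^{-(8d+3)}$.
\end{example}

All these examples are entangled across a bipartition into interleaved hyperplanes. We do not know whether that is necessary.

\begin{question}
For $d=2$, is the output of a noisy circuit separable between the two sides of a straight line after a depth independent of $n$?
\end{question}

\end{document}
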